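\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\cal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{On the homogeneity of Lie foliations\\ with geometric leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimal Lie foliation of a closed manifold is proved to be homogeneous, up to
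a finite covering, when its leaves are locally isometric to a unimodular
completely solvable Lie group, such as $\R^n$, Nil or Sol. The same statement is
shown to fail for leaves isometric to the Poincar\'e disk. This answers two
questions of Meigniez and Nozawa.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\F$ be a Lie $G$-foliation of a closed connected manifold $M$, with $G$
simply connected, and let $\pi=\pi_1(M)$. The lift of $\F$ to the universal
covering $\wM$ is given by a fiber bundle $D:\wM\to G$, equivariant with respect
to a homomorphism $\rho:\pi\to G$ \cite{Fedida}. The foliation is minimal, i.e.\
its leaves are dense, if and only if $\rho(\pi)$ is dense in $G$. Minimal Lie
foliations are the pieces into which Molino's theory decomposes every Riemannian
foliation of a closed manifold \cite{Molino}. The standard examples are the {\em
homogeneous} ones, defined on $\Lambda\backslash\Sigma/K$ by a surjective
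homomorphism from a Lie group $\Sigma$ onto a group locally isomorphic to $G$.
Here $K$ is a compact subgroup of the kernel, $\Sigma/K$ is connected, and
$\Lambda$ is a cocompact lattice acting freely on $\Sigma/K$. We call $\F$ {\em
virtually homogeneous} if its lift to some finite covering of $M$ is smoothly
conjugate to a homogeneous foliation. We say that the leaves are {\em modeled} on
a Riemannian manifold $X$ if ${\rm T}\F$ has a $C^\infty$ metric for which all
leaves are locally isometric to $X$.

A basic problem is to decide which Lie foliations are homogeneous \cite{Ghys}.
Minimal Lie flows are linear flows on tori \cite{CaronCarriere}, and Lie
foliations of closed $4$-manifolds with $G={\rm Aff}^+(\R)$ are homogeneous
\cite{MatsumotoTsuchiya}. For nilpotent $G$, every Lie foliation is a pull-back of
a homogeneous one \cite{Haefliger}, but this is false for solvable $G$
\cite{Meigniez}. Extending a theorem of Zimmer \cite{Zimmer}, Meigniez and Nozawa
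proved that a minimal Lie foliation is virtually homogeneous if its leaves are
modeled on a symmetric space of non-compact type with no factor $\HH^2$
\cite[Theorem~2.3]{MN}. They ask whether a Lie foliation with leaves isometric to
$\HH^2$ must be homogeneous, and whether there is a non-homogeneous one with
leaves isometric to Sol (Problem~1 of \cite{MN}, and Problem~6 with the comment
following it). The known examples with hyperbolic leaves of
\cite{HMM} do not decide the first question, since their leaves are far from
simply connected.

The second question has a negative answer for minimal foliations, and the reason
is independent of the dimension. Recall that a Lie group is completely solvable
if its adjoint representation is triangular over $\R$.

\begin{thm}\label{thm:main}
Let $S$ be a simply connected, unimodular, completely solvable Lie group with a
left invariant metric. If $\F$ is minimal and its leaves are modeled on $S$, then
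$\F$ is virtually homogeneous. More precisely, a finite covering of $M$ is
diffeomorphic to $\Lambda\backslash\Sigma$, where $\Lambda$ is a lattice in a
simply connected solvable Lie group $\Sigma$, and the lift of $\F$ corresponds to
the foliation defined by a surjective homomorphism $\Sigma\to G$.
\end{thm}

Nothing is assumed about $G$ or about the fundamental group of the leaves. It is
part of the conclusion that $G$ is solvable and $\pi$ virtually polycyclic. In
particular, the theorem of Caron and Carri\`ere extends from $\R$ to all solvable
groups.

\begin{cor}\label{cor:action}
If the leaves of a minimal Lie foliation of a closed manifold are the orbits of a
smooth locally free action of a connected solvable Lie group, then the foliation
is virtually homogeneous.
\end{cor}

The plane $\HH^2$ is the simplest completely solvable group which is not
unimodular. Here the conclusion fails, even for simply connected leaves.

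\begin{thm}\label{thm:disk}
There is a closed hyperbolic $3$-manifold $B$ such that $B\times{\mathbb S}^3$
carries uncountably many pairwise non-conjugate minimal Lie
$({\rm SU}(2)\times\R)$-foliations with the following properties:
\begin{itemize}
\item[(i)] For some $C^\infty$ metric, every leaf is isometric to $\HH^2$.
\item[(ii)] No lift to a finite covering is conjugate to a homogeneous foliation,
even topologically.
\end{itemize}
\end{thm}

Together with the case of $\HH^3$ in \cite{MN}, these theorems settle the matter
for all aspherical model geometries of dimensions two and three.

\begin{cor}\label{cor:geometries}
For minimal Lie foliations of closed manifolds with leaves modeled on $X$:
\begin{itemize}
\item[(i)] If $X$ is $\R^2$, $\R^3$, {\rm Nil}, {\rm Sol} or $\HH^3$, all of them
are virtually homogeneous.
\item[(ii)] If $X$ is $\HH^2$, $\HH^2\times\R$ or $\widetilde{\rm SL}_2(\R)$, some
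of them are not. In the first two cases the leaves can be taken isometric to $X$.
\end{itemize}
\end{cor}

We work throughout with $C^\infty$ leafwise metrics. In \cite{MN} the metric may
be merely continuous in the transverse direction, and Theorem~\ref{thm:main} is
not claimed in that generality.

The proof of Theorem~\ref{thm:main} starts from the observation that certain sums
of roots of $S$ measure transverse volume distortion for the weak stable
foliations of $S$. This will force the orbits of the nilradical to form a Lie
foliation too. Its leaves have polynomial growth, and it is compared with a
homogeneous model by passing to asymptotic cones.

\section{A remark on vector fields of a unimodular solvable group}
\label{sec:remark}

Let $S$ be as in Theorem~\ref{thm:main}, and regard its Lie algebra $\s$ as the
space of left invariant vector fields. Choose ideals
$0=\s_0\subset\dots\subset\s_n=\s$ with $\dim\s_i=i$, and let $S_i$ be the
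corresponding connected subgroups. Then $\s$ acts on $\s_i/\s_{i-1}$ by a root
$\lambda_i\in\s^*$, and $\sum_i\lambda_i=0$ by unimodularity. The common kernel of
the roots is the Lie algebra $\n$ of the nilradical $N$. Let
$V=\s/\n\equiv S/N$. The projection $\lambda:\s\to V$ is a closed left invariant
$V$-valued form.

The isometry group of $S$ is $S\rtimes C$, where $C$ is the compact group of
isometric automorphisms \cite[\S4]{GordonWilson}. Let $H=S\rtimes C_0$ be its
identity component. Since $C_0$ fixes every root, it fixes $\n^\perp\equiv V$
pointwise. Lie derivatives will be denoted by $\cL$.

\begin{prop}\label{prop:height}
Let $Z$ be a smooth vector field on $S$ such that $\cL_Z\tau$ is bounded for every
$H$-invariant tensor field $\tau$. Then the function $\lambda(Z)$ is bounded.
\end{prop}

This is an infinitesimal analogue of the fact that quasi-isometries of Sol and of
related groups respect the height \cite{EFW,Peng}; see \cite{OpenAI} for recent
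progress on that program. The proof below does not use those results.

\medskip
{\em Proof}. Call $a\in\n^\perp$ regular if no non-zero root vanishes at $a$. For
such $a$ let
$$\mu_a=\sum_{\lambda_i(a)>0}\lambda_i\;,$$
so that $\mu_{-a}=-\mu_a$. When $a$ crosses the kernel of a non-zero root
$\lambda_i$ at a generic point, $\mu_a$ changes by a non-zero multiple of
$\lambda_i$. Hence the $\mu_a$ span $V^*$, and it is enough to bound $s=\mu_a(Z)$
for a fixed regular $a$.

Write $\s=\p\oplus\uu$, where $\uu$ is the sum of the generalized eigenspaces of
$\ad a$ with positive eigenvalue, and the subalgebra $\p=\p_a$ is the sum of the
other ones. Let $\Pi$ be the projection onto $\uu$, and $\Omega$ the pull-back by
$\Pi$ of a volume element of $\uu$. The tensors $a$, $\Pi$ and $\Omega$ are
$H$-invariant. For $\xi\in\p$, the trace of $\ad\xi$ on $\s/\p$ is $\mu_a(\xi)$, as
is seen from the flag $(\s_i)$. Thus, if $dr=\mu_a$, the form
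$\widehat\Omega=e^r\Omega$ satisfies $i_\xi\widehat\Omega=\cL_\xi\widehat\Omega=0$
for $\xi\in\p$. So it is a closed transverse volume form for the foliation tangent
to $\p$.

We modify $Z$ so that it preserves this foliation. Let $Z_t$ be the pull-back of
$Z$ by the flow of $a$; as an $\s$-valued function, $Z_t(x)=e^{t\ad a}Z(x\exp ta)$.
For $\xi\in\p$ we have
\begin{align*}
\partial_t\Pi Z_t(x)&=e^{t\ad a}\,\Pi[a,Z](x\exp ta)\;,\\
\Pi[\xi,Z_t](x)&=e^{t\ad a}\,\Pi[e^{-t\ad a}\xi,Z](x\exp ta)\;.
\end{align*}
The fields $[a,Z]$ and $\Pi[\xi,Z]=(\cL_Z\Pi)\xi$ are bounded. As $t\to-\infty$,
the operator $e^{t\ad a}$ decays exponentially on $\uu$, whereas $e^{-t\ad a}$
grows at most polynomially on $\p$. Therefore $\Pi(Z_t-Z)$ converges uniformly to
a bounded continuous field $W$, and $\Pi[\xi,Z_t]\to0$ uniformly. It follows that
the continuous form
$$\eta=i_{Z+W}\widehat\Omega=\lim_{t\to-\infty}i_{Z_t}\widehat\Omega$$
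is annihilated by $i_\xi$ and $\cL_\xi$ for $\xi\in\p$, in the sense of
distributions. Consequently $d\eta=T\,\widehat\Omega$ for a distribution $T$ with
$\p T=0$.

Fix a basis $(\xi_i)$ of $\s$. Let $\cB$ be the space of distributions of the form
$$\Phi(b)=b_0+\sum_i\xi_ib_i\;,\qquad b=(b_0,\dots,b_n)\in L^\infty(S)^{n+1}\;.$$
Evaluating
$$d\eta=e^r\left(s\,\Omega+\cL_Z\Omega+\mu_a\wedge i_W\Omega+d\,i_W\Omega\right)$$
on a basis of $\uu$, we get $T-s\in\cB$. The same argument applies to $-a$, and
$\mu_{-a}(Z)=-s$. So there are distributions $T^+$ and $T^-$ with
\begin{equation}\label{eqn:Tpm}
\p_{\pm a}T^\pm=0\;,\qquad T^\pm-s\in\cB\;.
\end{equation}

We show by induction on $i$ that $T^+$ and $T^-$ can be chosen invariant by left
translations by $S_i$. Since $S_i$ is normal, this invariance is equivalent to
$\s_iT^\pm=0$. Suppose it holds for $i-1$. There is a generalized eigenvector
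$\xi$ of $\ad a$ with $\s_i=\s_{i-1}+\R\xi$. It lies in $\p_a$ or in $\p_{-a}$,
say in $\p_a$. Then $T^+$ is already $S_i$-invariant. Write $T^-=T^++\Phi(b)$. The
set of those $b'$ with
$$\|b'\|_\infty\le\|b\|_\infty\;,\qquad\p_{-a}\left(T^++\Phi(b')\right)=0$$
is non-empty, convex, weak-$*$ compact, and invariant by left translations by
$S_i$. Since $S_i$ is solvable, it contains a fixed point $b'$. Replacing $T^-$ by
$T^++\Phi(b')$ preserves Eq.~(\ref{eqn:Tpm}) and completes the inductive step.

For $i=n$ the distributions $T^\pm$ are constants, so $s\in\cB$. Hence
$\int s(xy)\varphi(y)\,dy$ is a bounded function of $x$, for any smooth compactly
supported probability density $\varphi$. It differs from $s(x)$ by a bounded
amount because $ds=\cL_Z\mu_a$ is bounded. $\Box$

\section{Preliminaries on foliations with leaves modeled on $S$}
\label{sec:preliminaries}

From here to the end of Sect.~\ref{sec:conjugacy}, $\F$ satisfies the hypotheses
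of Theorem~\ref{thm:main}. A finite index subgroup of a dense subgroup of $G$ is
dense, so these hypotheses are inherited by finite coverings. Let
$\alpha=(\alpha^i)$ be the $\g$-valued form on $M$ whose lift is the pull-back by
$D$ of the left invariant Maurer--Cartan form of $G$. Choose vector fields $Y_i$
with $\alpha^j(Y_i)=\delta_i^j$. Their lifts project to left invariant fields on
$G$, so their flows preserve $\F$.

Since $\pi_1(G)=\pi_2(G)=0$, the fibers of $D$ are connected and simply connected.
Thus they are isometric to $S$. An isometry $\iota$ of $S$ onto a fiber will be
called a chart; it is determined by the leafwise orthonormal frame $d\iota_1$. By
\cite{Singer}, the frames obtained in this way are those in which the leafwise
curvature and a certain finite number of its covariant derivatives have the same
components as in $S$. Hence they form a smooth principal $C$-bundle over $M$. After
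passing to a finite covering, we choose a $C_0$-reduction, and only the charts
belonging to it will be used. Then every $H$-invariant tensor field on $S$ defines
a smooth leafwise tensor field on $M$, denoted by the same letter. In particular
we get a leafwise closed form $\lambda$, and each $v\in V\equiv\n^\perp$ gives a
leafwise vector field with $\lambda(v)=v$.

The connection on $S$ for which left invariant fields are parallel is
$H$-invariant too. So it defines a smooth leafwise connection, with exponential
map $\Exp$. If $\iota(1)=m$, then $\Exp_m(d\iota_1\xi)=\iota(\exp\xi)$. Thus charts
depend smoothly on their frames. As $\exp:\s\to S$ is a diffeomorphism, $\Exp_m$ is
a diffeomorphism onto the fiber of $D$ through $m$. Its inverse $\Log_mm'$ is a
smooth function of $(m,m')\in\wM\times_G\wM$.

\section{The foliation defined by the nilradical}\label{sec:nilradical}

\begin{prop}\label{prop:G1}
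There are a central extension of Lie groups $0\to V\to G_1\to G\to1$, a
homomorphism $\rho_1:\pi\to G_1$ lifting $\rho$, and a $\rho_1$-equivariant $C^1$
submersion $D_1:\wM\to G_1$ lifting $D$, such that
\begin{equation}\label{eqn:D1}
D_1(\iota(x))=D_1(\iota(1))\cdot xN
\end{equation}
for every chart $\iota$ and every $x\in S$.
\end{prop}

{\em Proof}. Let $Y$ be one of the $Y_i$, and $\phi_t$ its flow on $\wM$. Given
$m\in\wM$, take a smooth family of charts with $\iota_t(1)=\phi_t(m)$, and define a
vector field on $S$ by $Z=\partial_t(\iota_t^{-1}\phi_t\iota_0)|_{t=0}$. For any
$H$-invariant tensor field $\tau$ we have $\cL_Z\tau=\iota_0^*\cL_Y\tau$, which is
bounded because $M$ is compact. By Proposition~\ref{prop:height}, the form
$\cL_Y\lambda$ has a bounded primitive, namely $\lambda(Z)$, on the universal
covering of each leaf.

The argument of Gottschalk and Hedlund now gives a continuous primitive on $M$.
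Indeed, for a real component $\sigma$ of $\cL_Y\lambda$, let $f^\pm(m)$ be the
supremum of $\pm\int_c\sigma$ over the leafwise paths $c$ ending at $m$. These
functions are finite and lower semicontinuous, with leafwise derivatives
$\pm\sigma$. Their sum is lower semicontinuous and constant on the leaves, hence
constant by minimality. So $f^+$ is continuous. We obtain continuous functions
$f_i:M\to V$ whose leafwise derivatives are $\cL_{Y_i}\lambda$.

Extend $\lambda$ to a smooth form $\hat\lambda$ on $M$ with $\hat\lambda(Y_i)=0$,
and set
$$\theta=\hat\lambda+\sum_if_i\,\alpha^i\;.$$
For a leafwise vector field $X$, the form $i_Xd\hat\lambda$ vanishes on the leaves
and takes the value $-Xf_i$ on $Y_i$. Hence $i_Xd\theta=0$ in the sense of
distributions. Thus $d\theta=\sum_{i<j}c_{ij}\,\alpha^i\wedge\alpha^j$, where the
distributions $c_{ij}$ are constant along the leaves. They correspond to
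$\rho(\pi)$-invariant distributions on $G$, and so they are constants.

Therefore $c=(c_{ij})$ is a $V$-valued $2$-cocycle of $\g$, and $(\alpha,\theta)$
satisfies the Maurer--Cartan equation of a central extension $\g_1$ of $\g$ by $V$.
Let $G_1$ be the simply connected group of $\g_1$. The kernel of $G_1\to G$ is $V$,
because $\pi_1(G)=\pi_2(G)=0$. Using a smooth section, write $G_1=G\times V$. The
$V$-component of the Maurer--Cartan form becomes $dv+\beta$, where $\beta$ is a
form on $G$ with $d\beta=c$. The continuous form $\theta-D^*\beta$ on $\wM$ is
closed, so it has a $C^1$ primitive $w$. Then $D_1=(D,w)$ pulls the Maurer--Cartan
form back to $(\alpha,\theta)$. This determines $D_1$ up to a left translation,
which gives the equivariance. Eq.~(\ref{eqn:D1}) holds because $\theta$ restricts
to $\lambda$ on the leaves. $\Box$

\medskip
So $D_1$ is onto, and its fibers are the sets $\iota(N)$. Their intrinsic distance
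will be denoted by $d$. It is continuous on $\wM\times_{G_1}\wM$, since
$d(m,m')$ is a continuous function of $\Log_mm'$. Moreover maps into $\wM$ can be
corrected as follows. If $h_0$ and $p$ are $C^1$ maps of a manifold into $\wM$ and
$G_1$ having the same projection to $G$, then
\begin{equation}\label{eqn:correct}
h=\Exp_{h_0}(v)\;,\qquad v=(D_1\circ h_0)^{-1}\,p\in V\;,
\end{equation}
is a $C^1$ map with $D_1\circ h=p$.

For $g\in G_1$ near $1$, let $(t_i)$ be the exponential coordinates of its image
in $G$. Apply Eq.~(\ref{eqn:correct}) to the time one map of $\sum t_iY_i$ and to
$p(m)=D_1(m)g$. We get maps $\psi_g:\wM\to\wM$, which are $C^1$ in $(g,m)$, commute
with $\pi$, and satisfy
$$\psi_1={\rm id}\;,\qquad D_1\circ\psi_g=D_1\cdot g\;.$$
They play the role of the quasi-action in \cite[\S3]{MN}. Since $M$ is compact,
there are a compact symmetric neighborhood $U$ of $1$ in $G_1$, a continuous
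function $L:U\to[1,2]$ with $L(1)=1$, and a constant $c_0$ such that
\begin{equation}\label{eqn:psi}
d(\psi_gm,\psi_gm')\le L(g)\,d(m,m')\;,\qquad
d(\psi_{g'}\psi_gm,\psi_{gg'}m)\le c_0
\end{equation}
whenever $g,g',gg'\in U$ and $D_1(m)=D_1(m')$.

\section{The fundamental group and the homogeneous model}\label{sec:model}

Let $K$ be the closure of $\rho_1(\pi)$, $K_0$ its identity component, and
$\Delta=\rho_1^{-1}(K_0)$. Then $\rho_1(\Delta)$ is dense in $K_0$. Since $V$ is
central and $KV$ is dense in $G_1$, we have $[G_1,G_1]\subset K$, and so
$[G_1,G_1]\subset K_0$ by connectedness. Hence $G_1/K_0$ is a vector group $\R^l$,
and $\pi/\Delta\cong K/K_0$ is a lattice in it because $M$ is compact. The group
$\Delta$ acts properly and cocompactly on the connected manifold $D_1^{-1}(K_0)$,
so it is finitely generated.

The next statement refines, in our setting, Carri\`ere's theorem on leaves of
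polynomial growth \cite{Carriere}. We use the following result of Breuillard, Green
and Tao \cite[Corollary~11.2]{BGT}: {\em For each $k$ there is $k'$ such that a
group is virtually nilpotent if it has a finite symmetric generating set
$\Theta\ni1$ and a finite subset $A$ with $|A^2|\le k|A|$ and
$\Theta^{k'}\subset A$.}

\begin{prop}\label{prop:nilpotent}
The group $\Delta$ is virtually nilpotent, and $K_0$ is nilpotent.
\end{prop}

{\em Proof}. We can suppose $U\cap K\subset K_0$. Fix $o\in D_1^{-1}(1)$. For
$\gamma\in\rho_1^{-1}(U)$ put
$\ell(\gamma)=d(\gamma o,\psi_{\rho_1(\gamma)}o)$. Since $\psi_g$ commutes with
$\pi$, Eq.~(\ref{eqn:psi}) yields
\begin{equation}\label{eqn:ell}
\ell(\gamma^{-1})\le2\ell(\gamma)+c_0\;,\qquad
\ell(\gamma\gamma')\le2\ell(\gamma)+\ell(\gamma')+c_0\;,
\end{equation}
whenever all terms are defined. Take a compact symmetric neighborhood $W$ of $1$
with $W^4\subset U$. For $r\ge1$ let
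$$A(r)=\{\gamma\in\pi:\ \rho_1(\gamma)\in W,\ \ell(\gamma)\le r\}\subset\Delta\;.$$

Let $Q$ be the compact set $\{\psi_go:g\in U\}$. If $\gamma\in A(r)$ and
$g=\rho_1(\gamma)$, then $\gamma\psi_{g^{-1}}o=\psi_{g^{-1}}\gamma o$ lies in
$\gamma Q$ and in the $d$-ball of center $o$ and radius $2r+c_0$. As $N$ has
polynomial growth, this ball is covered by $O(r^\nu)$ unit $d$-balls, for some
$\nu$. Each of them meets $\gamma Q$ for a uniformly bounded number of $\gamma$,
because $\pi$ acts properly and cocompactly. So $|A(r)|=O(r^\nu)$.

Cover $W^2$ by sets $W_1,\dots,W_{k_1}$ with $W_i^{-1}W_i\subset W$. By
Eq.~(\ref{eqn:ell}) there is $c>1$, independent of $r$, such that
$\gamma^{-1}\gamma'\in A(cr)$ whenever $\gamma,\gamma'\in A(r)^2$ have images in the
same $W_i$. Thus $|A(r)^2|\le k_1|A(cr)|$. The polynomial bound implies that
$|A(cr)|\le2c^\nu|A(r)|$ for arbitrarily large values of $r$. For those values,
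$$|A(r)^2|\le k\,|A(r)|\;,\qquad k=2c^\nu k_1\;.$$

Let $W_0$ be a symmetric neighborhood of $1$ with $W_0^{k'}\subset W$. Since
$\rho_1(\Delta)$ is dense in the connected group $K_0$, the set $\rho_1^{-1}(W_0)$
generates $\Delta$. So it contains a finite symmetric generating set $\Theta\ni1$,
and $\Theta^{k'}\subset A(r)$ for all large $r$. Hence $\Delta$ is virtually
nilpotent. The image of a nilpotent subgroup of finite index is still dense in
$K_0$, so $K_0$ is nilpotent. $\Box$

\medskip
In particular $G_1$ is solvable, and $K_0$ lies in its nilradical. After passing to
a finite covering, we can assume that $\Delta$ is nilpotent and torsion free; this
does not change $K_0$. The following construction is a variant of the syndetic hull
\cite{FriedGoldman}; compare \cite{Meigniez}.

\begin{prop}\label{prop:model}
After passing to a finite covering, $\pi$ is a cocompact lattice in a simply
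connected solvable Lie group $\Sigma$, and $\rho_1$ extends to a surjective
homomorphism $p:\Sigma\to G_1$ such that:
\begin{itemize}
\item[(i)] $N'=\ker p$ is connected, simply connected and nilpotent.
\item[(ii)] The closures of the orbits of the right action of $N'$ on
$M'=\pi\backslash\Sigma$ are the fibers of a fibration of $M'$ over a torus.
\end{itemize}
\end{prop}

{\em Proof}. Since $\Delta$ is finitely generated, nilpotent and torsion free, and
$\pi/\Delta\cong\Z^l$, there is a faithful representation
$\jmath_2:\pi\to{\rm GL}_b(\Z)$ which is unipotent on $\Delta$ \cite{Swan}. Since
$G_1$ is simply connected and solvable, there is a faithful representation
$\jmath_1:G_1\to{\rm GL}_a(\R)$ which is unipotent on the nilradical
\cite[Ch.~XVIII]{Hochschild}. Embed $\pi$ in ${\rm GL}_a(\R)\times{\rm GL}_b(\R)$ by
$(\jmath_1\rho_1,\jmath_2)$. The real Zariski closure $E$ of $\Delta$ is a unipotent
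group containing $\Delta$ as a cocompact lattice, and its first projection is
$\jmath_1(K_0)$ \cite[Ch.~II]{Raghunathan}.

Let $\cal A$ be the real Zariski closure of the group generated by $\pi$ and
$\jmath_1(V)\times1$. The commutators of that group lie in $\Delta$, because $V$ is
central. Hence $[{\cal A},{\cal A}]\subset E$. The first projection of $\cal A$ is a
closed subgroup of ${\rm GL}_a(\R)$ containing $\jmath_1(\rho_1(\pi)V)$, so it
contains $\jmath_1(G_1)$. Therefore the Lie group
$$P=\{(g,y)\in G_1\times{\rm GL}_b(\R):\ (\jmath_1(g),y)\in{\cal A}\}$$
projects onto $G_1$. The kernel of this projection is real algebraic, so $P$ has
finitely many components. We regard $\pi$ and $E$ as subgroups of $P$, and replace
$\pi$ by its intersection with the identity component $P_0$.

The group $P_0/E$ is connected and abelian. Hence the homomorphism
$\pi/\Delta\to P_0/E$ extends to a continuous homomorphism
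$G_1/K_0\cong\R^l\to P_0/E$. This extension is a section of $P_0/E\to G_1/K_0$,
since it is a section over the lattice $\pi/\Delta$. Let $\Sigma\subset P_0$ be the
inverse image of its image. It is an extension of $\R^l$ by $E$, in which $\pi$ is a
cocompact lattice. The first projection $p:\Sigma\to G_1$ is onto, and its kernel is
that of the surjection $E\to K_0$ of simply connected nilpotent groups. This gives
(i). Finally $\Delta N'$ is dense in $E$, because $p(\Delta)$ is dense in $K_0$. So
the closures of the $N'$-orbits are the fibers of $M'\to\Sigma/\pi E$. $\Box$

\medskip
Let $\F'$ be the homogeneous foliation of $M'$ defined by the composite
$\Sigma\to G_1\to G$.

\section{Conjugacy with the homogeneous model}\label{sec:conjugacy}

Equivariant maps $\Sigma\to\wM$ over $G$ are the sections of the smooth bundle
\begin{equation}\label{eqn:bundle}
\pi\backslash(\Sigma\times_G\wM)\to M'\;,
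\end{equation}
whose fiber $S$ is contractible. Correcting a smooth section by
Eq.~(\ref{eqn:correct}), we get an equivariant $C^1$ map $h:\Sigma\to\wM$ with
$D_1\circ h=p$. Since $N'$ is contractible, there is also a continuous equivariant
map $\wM\to\Sigma$ over $G_1$. Fix a left invariant Riemannian distance $d'$ on $N'$,
and carry it to the fibers $xN'$ of $p$ by left translation. By cocompactness, both
maps are uniformly coarsely Lipschitz on the fibers, and their composites move
points a bounded fiber distance. So $h$ restricts to quasi-isometries between the
fibers of $p$ and of $D_1$, with uniform constants.

We recall the description of asymptotic cones in \cite{Pansu}, see also
\cite{Breuillard}. Identify $N$ with $\n$ by the exponential map. Write
$\n=\bigoplus_i\n_i$, where $\n_i$ is a complement of the $(i+1)$-th term of the
lower central series in the $i$-th term. Let $\delta_r$ be multiplication by $r^i$
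on $\n_i$, and put
$$x*_ry=\delta_r^{-1}(\delta_rx\cdot\delta_ry)\;,\qquad
d_r(x,y)=r^{-1}d(\delta_rx,\delta_ry)\;.$$
As $r\to\infty$, the coefficients of the polynomial laws $*_r$ converge to those of
a nilpotent group law $*_\infty$. The $d_r$ converge locally uniformly to a proper
$*_\infty$-left invariant distance $d_\infty$ inducing the usual topology, and
$d(0,x)/d_\infty(0,x)\to1$ as $x\to\infty$. Let $N_\infty=(\n,*_\infty)$. The same
notation is used for $N'$, with primes on $\delta_r$, $d_r$ and $N_\infty$.

Take any $x_j\in\Sigma$, $r_j\to\infty$, and charts with $\iota_j(1)=h(x_j)$. Define
\begin{equation}\label{eqn:uj}
u_j:\n'\to\n\;,\qquad u_j(z)=\delta_{r_j}^{-1}\iota_j^{-1}h(x_j\,\delta'_{r_j}z)\;.
\end{equation}
These maps fix $0$. They are quasi-isometries for $d'_{r_j}$ and $d_{r_j}$, with a
fixed multiplicative constant and additive constants tending to zero. So a
subsequence converges locally uniformly to a bi-Lipschitz homeomorphism
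$u:N'_\infty\to N_\infty$.

\begin{prop}\label{prop:cone}
Every such limit $u$ is an isomorphism of Lie groups.
\end{prop}

{\em Proof}. Fix $z\in\n'$, and consider the uniformly bounded functions
$$e_j(y)=r_j^{-1}\,d\left(h(y),h(y\,\delta'_{r_j}z)\right)\;,\qquad y\in\Sigma\;,$$
which descend to $M'$. For $g\in\Sigma$, the automorphism $\Ad(g)$ of $\n'$ preserves
the lower central series. Hence $(\delta'_r)^{-1}\Ad(g)\delta'_r$ converges, locally
uniformly in $g$, to the induced graded map $\Ad_\infty(g)$. The homomorphism
$\Ad_\infty$ is continuous and trivial on $N'$.

Let $g$ vary in a compact subset of $p^{-1}(U)$. By cocompactness,
$d(h(yg),\psi_{p(g)}h(y))$ is bounded independently of $y$ and $g$. Since
$ygn=y(gng^{-1})g$ for $n\in N'$, Eq.~(\ref{eqn:psi}) gives
$$d(h(yg),h(ygn))\le L(p(g))\,d\left(h(y),h(y\,gng^{-1})\right)+O(1)\;.$$
Take $n=\delta'_{r_j}z$, and use the triangle inequality and the fact that $h$ is
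Lipschitz on the fibers, with some constant $c$. We get
\begin{equation}\label{eqn:equi}
e_j(yg)\le L(p(g))\left(e_j(y)+c\,d'_\infty(z,\Ad_\infty(g)z)\right)+o(1)\;,
\end{equation}
uniformly in $y$ and $g$.

We claim that $e_j(y_j')-e_j(y_j)\to0$ if $y_j,y'_j\in M'$ lie in the same
$N'$-orbit closure for every $j$. We may assume $y_j\to y$ and $y'_j\to y'$. Then
$y'\in\overline{yN'}$ by Proposition~\ref{prop:model}~(ii). Given a small compact
symmetric neighborhood $O$ of $1$ in $\Sigma$, choose $n\in N'$ with $y'\in ynO$. For
large $j$ we have $y'_j=y_jg_j$ with $g_j$ in the compact set $OnO^2$. Since $p$ and
$\Ad_\infty$ are trivial on $N'$, it follows that $p(g_j)\in p(O^3)$ and
$\Ad_\infty(g_j)\in\Ad_\infty(O^3)$. Letting $O$ shrink in Eq.~(\ref{eqn:equi}), we
obtain $\limsup(e_j(y'_j)-e_j(y_j))\le0$. The claim follows by symmetry.

For $w\in\n'$, the claim yields
$$d_\infty(u(w),u(w*_\infty z))=\lim e_j(x_j\,\delta'_{r_j}w)=\lim e_j(x_j)
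=d_\infty(u(0),u(z))\;.$$
Thus the distance $u^*d_\infty$ is left invariant on $N'_\infty$. Kivioja and
Le~Donne proved that an isometry between connected nilpotent Lie groups, endowed
with left invariant distances inducing their topologies, is an isomorphism followed
by a left translation \cite{KL}. Since $u(0)=0$, the result follows. $\Box$

\medskip
We now average $h$ on a large scale, using the affine center of mass (cf.\
\cite{BuserKarcher}). Let $*$ be any of the laws $*_r$, $1\le r\le\infty$. The
barycenter of a compactly supported probability measure $\mu$ on $\n$ is the
solution $b$ of
$$\int(-b)*y\;d\mu(y)=0\;.$$
By the Campbell--Hausdorff formula, the $\n_i$-component of this equation expresses
$b_i$ as a polynomial in $b_1,\dots,b_{i-1}$, the moments of $\mu$, and the
coefficients of $*$. So $b$ exists, is unique, and is a polynomial in those
coefficients and finitely many moments. It is equivariant under left translations
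and under isomorphisms of groups. In particular, barycenters are well defined in the
fibers of $D_1$, independently of the chart.

Fix a smooth compactly supported probability density $\varphi$ on $\n'$. Let $h_r(x)$
be the barycenter of the image of $\varphi(z)\,dz$ by $z\mapsto h(x\,\delta'_rz)$. The
map $h_r:\Sigma\to\wM$ is equivariant, and $D_1\circ h_r=p$. It is $C^1$ because, in a
local smooth field of frames, $\Log_{h(x)}h_r(x)$ is a polynomial in the moments of
$z\mapsto\Log_{h(x)}h(x\,\delta'_rz)$.

\begin{prop}\label{prop:diffeo}
For $r$ large enough, $h_r$ is a local diffeomorphism.
\end{prop}

{\em Proof}. Proposition~\ref{prop:cone} shows that $\dim N'=\dim N$. Since
$D_1\circ h_r=p$, it is enough to prove that $h_r$ is an immersion on the fibers of
$p$. Suppose this fails for $h_{r_j}$ at $x_j$, with $r_j\to\infty$. We can assume
that the maps $u_j$ of Eq.~(\ref{eqn:uj}) converge to an isomorphism $u$. Put
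$$v_j(w)=\delta_{r_j}^{-1}\iota_j^{-1}h_{r_j}(x_j\,\delta'_{r_j}w)\;,$$
so that the differential of $v_j$ at $0$ is singular. The point $v_j(w)$ is the
$*_{r_j}$-barycenter of the image of $\varphi(z)\,dz$ by
$z\mapsto u_j(w*_{r_j}z)$. Left translations preserve Lebesgue measure, so the
moments of this image are
$$\int u_j(z)^{\otimes i}\,\varphi((-w)*_{r_j}z)\,dz\;.$$
As functions of $w$, they converge in $C^1$ on compact sets. Hence $v_j\to v$ in the
same topology, where $v(w)$ is the $*_\infty$-barycenter of the image of
$\varphi(z)\,dz$ by $z\mapsto u(w)*_\infty u(z)$. By equivariance,
$v(w)=u(w)*_\infty v(0)$. So $v$ is a diffeomorphism, a contradiction. $\Box$

\medskip
{\em Proof of Theorem~\ref{thm:main}}. For large $r$, the map $h_r$ is a $C^1$
section of the bundle in Eq.~(\ref{eqn:bundle}) and a local diffeomorphism. A
smooth section sufficiently $C^1$-close to it is an equivariant local
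diffeomorphism $\Sigma\to\wM$ over $G$. It induces a covering $M'\to M$ which is an
isomorphism on fundamental groups. This is a diffeomorphism, and it takes $\F'$ to
$\F$. $\Box$

\medskip
Foliations to which the theorem applies with $S={\rm Sol}$ do exist.

\begin{example}[A.~Haefliger, cf.\ \cite{Ghys}]
Let $\Sigma=\R^3\rtimes\{t\in\R^3:t_1+t_2+t_3=0\}$, where $t$ acts by
${\rm diag}(e^{t_i})$. The integers and the totally positive units of a totally real
cubic field form a cocompact lattice in $\Sigma$. The homomorphism
$(x,t)\mapsto(x_3,t_3)$ onto ${\rm Aff}^+(\R)$ is injective on this lattice, with
dense image, and its kernel is {\rm Sol}. So it defines a minimal Lie foliation whose
leaves are isometric to {\rm Sol}.
\end{example}

\section{Non-homogeneity when the leaves are hyperbolic planes}\label{sec:disk}

In this section $\F$ is an arbitrary minimal Lie $G$-foliation of a closed manifold
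$M$. The group $G$ is the leaf space of the lifted foliation on $\wM$, and
$\rho(\pi)$ is dense in it. Hence a topological conjugacy between two such foliations
induces an isomorphism of their groups $G$ which is compatible with the holonomy
homomorphisms, up to conjugation.

\begin{prop}\label{prop:obstruction}
Let $\chi:G\to\R$ be a non-zero continuous homomorphism. Suppose that $\chi\circ\rho$
factors through a surjection of $\pi$ onto the fundamental group $\Gamma$ of a closed
hyperbolic manifold. Then no lift of $\F$ to a finite covering is topologically
conjugate to a homogeneous foliation.
\end{prop}

{\em Proof}. The hypothesis passes to finite coverings. So suppose that $\F$ is
homogeneous, with $M=\Lambda\backslash\Sigma/K$. After a further finite covering,
$\Sigma$ and $K$ are connected. Let $\widetilde\Lambda$ be the inverse image of
$\Lambda$ in the universal covering group $\widetilde\Sigma$. It is a cocompact
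lattice which maps onto $\pi$, and $\rho$ is induced by a surjective homomorphism
$q:\widetilde\Sigma\to G$.

Let $R\subset\widetilde\Sigma$ be the product of the radical and the compact simple
factors of a Levi subgroup. It is a connected amenable normal subgroup, and
$\widetilde\Sigma/R$ is semisimple without compact factors. By Auslander's theorem
\cite[Theorem~8.24]{Raghunathan}, the closure of the image of $\widetilde\Lambda$ in
$\widetilde\Sigma/R$ has solvable identity component. By Borel's density theorem
\cite[Ch.~V]{Raghunathan}, that component is normal, hence trivial. Therefore
$\widetilde\Lambda R$ is closed, and $\widetilde\Lambda\cap R$ is cocompact in $R$.

Since $\widetilde\Sigma/R$ is perfect, $\chi\circ q$ is non-zero on $R$, and so it is
non-zero on $\widetilde\Lambda\cap R$. But the image of $\widetilde\Lambda\cap R$ in
$\Gamma$ is an amenable normal subgroup, hence trivial. This is a contradiction.
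$\Box$

\medskip
{\em Proof of Theorem~\ref{thm:disk}}. The field ${\mathbb Q}(\sqrt[3]2)$ has one real
and one complex place, and the algebra of Hamilton quaternions over it is ramified at
the real place. Let $\Gamma$ be a torsion free subgroup of finite index in the group
of elements of norm one of an order. The complex place realizes $\Gamma$ as the
fundamental group of a closed hyperbolic $3$-manifold $B$
\cite[Ch.~8]{MaclachlanReid}. The real place gives an injective homomorphism
$\sigma:\Gamma\to{\rm SU}(2)$. By Agol's theorem \cite[Theorem~9.2]{Agol}, $B$
virtually fibers over the circle and $\Gamma$ is large. So we can assume that $B$
fibers and $b_1(B)\ge2$.

Let $\beta_0$ be the closed non-singular $1$-form of the fibration. The fibers have
genus at least two, so $B$ has a metric which is hyperbolic on each of them. Any
closed form $\beta$ sufficiently $C^\infty$-close to $\beta_0$ is non-singular, and its
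leaves have negative curvature. The classes of these forms fill a neighborhood of
$[\beta_0]$ in $H^1(B;\R)$. Choose $\beta$ so that its period homomorphism
$\chi_\beta:\Gamma\to\R$ has dense image, and let $f:\HH^3\to\R$ be a primitive of its
lift. The flow of a vector field $Y$ on $B$ with $\beta(Y)=1$ identifies $\HH^3$ with
$F\times\R$, so that $f$ is the second projection. Thus $F$ is a plane.

We need a smooth version of Candel's uniformization \cite{Candel} for $\ker\beta$. The
leafwise metric gives complete metrics $g_t$ on $F$, whose curvatures $\kappa_t$ lie
between two negative constants. By compactness of $B$, they have bounded geometry and
depend smoothly on $t$ in every uniform H\"older space $C_b^{k,1/2}(F,g_0)$. The metric
$e^{2w}g_t$ has curvature $-1$ if and only if
$$\Delta_{g_t}w=e^{2w}+\kappa_t\;.$$
Constants provide sub- and supersolutions, so there is a bounded solution $w_t$. It is
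unique, since a conformal class contains at most one complete hyperbolic metric. The
linearization $\Delta_{g_t}-2e^{2w_t}$ is an isomorphism
$C_b^{k+2,1/2}\to C_b^{k,1/2}$, by the maximum principle and Schauder estimates. So the
implicit function theorem shows that $w_t(x)$ is smooth in $(x,t)$. By uniqueness it is
$\Gamma$-invariant. Hence $\ker\beta$ has a $C^\infty$ metric of leafwise curvature
$-1$.

Now let $G={\rm SU}(2)\times\R$, and
$$M=\Gamma\backslash({\rm SU}(2)\times\HH^3)\;,\qquad D(k,x)=(k,f(x))\;,\qquad
\rho=(\sigma,\chi_\beta)\;,$$
where $\Gamma$ acts on ${\rm SU}(2)$ by left translations through $\sigma$. These data
define a Lie $G$-foliation $\F_\beta$. The manifold $M$ is a principal
${\rm SU}(2)$-bundle over a $3$-manifold, so $M\cong B\times{\mathbb S}^3$. Proper closed
subgroups of ${\rm SU}(2)$ are virtually abelian, and $[\Gamma,\Gamma]$ is not. Therefore
$\rho([\Gamma,\Gamma])$ is dense in ${\rm SU}(2)\times0$. As $\chi_\beta$ has dense image,
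$\F_\beta$ is minimal.

Since $\rho$ is injective, each fiber of $D$ projects bijectively onto a leaf. So the
leaves are planes. They cover the leaves of $\ker\beta$, and the lifted metric makes
them isometric to $\HH^2$. This proves (i). Property (ii) is
Proposition~\ref{prop:obstruction} applied to the projection $G\to\R$. Finally, an
automorphism of $G$ multiplies this projection by a constant. So the conjugacy class of
$\F_\beta$ determines the line $\R[\beta]\subset H^1(B;\R)$ up to the action of the
countable group ${\rm Aut}(\Gamma)$. Uncountably many lines occur because
$b_1(B)\ge2$. $\Box$

\section{Application to solvable actions and to Thurston's geometries}

{\em Proof of Corollary~\ref{cor:action}}. We can suppose that the acting group $R$ is
simply connected and acts on the right. Let $\omega$ be the product of the transverse
volume form $\alpha^1\wedge\dots\wedge\alpha^{\dim G}$ and the leafwise volume form
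given by a left invariant volume form of $R$. For $\xi$ in the Lie algebra of $R$ we
have $\cL_\xi\omega=-({\rm trace}\,\ad\xi)\,\omega$. Integrating over $M$, we see that
$R$ is unimodular.

There is a simply connected completely solvable group $S$, the real shadow of $R$, such
that $R$ and $S$ are isometric for suitable left invariant Riemannian metrics
\cite{CKLNO}. Both are normal subgroups of $R\rtimes{\mathbb T}$ for a compact torus
$\mathbb T$, so $S$ is unimodular. The action carries the chosen metric of $R$ to a smooth
leafwise metric. Thus the leaves are modeled on $S$, and Theorem~\ref{thm:main} applies.
$\Box$

\medskip
{\em Proof of Corollary~\ref{cor:geometries}}. The groups $\R^2$, $\R^3$, Nil and Sol are
unimodular and completely solvable. So (i) follows from Theorem~\ref{thm:main} and, for
$\HH^3$, from \cite[Theorem~2.3]{MN}.

For (ii), the case of $\HH^2$ is Theorem~\ref{thm:disk}. The product of $\F_\beta$ with an
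irrational linear flow on the $2$-torus is a minimal Lie foliation with leaves isometric
to $\HH^2\times\R$. The pull-back of $\F_\beta$ to the unit circle bundle of
${\rm T}\F_\beta$ is a minimal Lie foliation whose leaves, with the Sasaki metric, are
locally isometric to $\widetilde{\rm SL}_2(\R)$. In both cases the fundamental group
surjects onto $\Gamma$, and Proposition~\ref{prop:obstruction} applies with the same
$\chi$. $\Box$

\end{document}
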